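\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title[Existence of wave operators]{A necessary and sufficient condition for scattering by absorbing potentials, repulsive potentials and obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $H=-\Delta+V-iW$ on $L^2(\R^d)$, where $V$ and $W\ge0$ are bounded and the attractive part of $V$ is dominated by $W$ up to a rapidly decaying term. No decay or regularity of $V$ and $W$ is assumed. We prove that a free wave is the asymptote, in time average, of a solution if and only if, for almost all of its velocities, $|V-iW|$ is integrable along the Brownian path with that drift. The criterion covers all bounded non-negative potentials, and it has a counterpart for arbitrary Dirichlet obstacles. The wave operators exist as ordinary strong limits if $\int|V-iW|\jx^{1-d}\log^2(2+|x|)\,dx<\infty$. We also show that, for $d\ge2$ and every $\rho<1$, a purely absorbing potential of size $\jx^{-\rho}$ can destroy asymptotic completeness.
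\end{abstract}
\maketitle

\section{Introduction}

In the optical model of Feshbach, Porter and Weisskopf \cite{FPW}, a particle that can be both deflected and captured by a target is described by the operator
\begin{equation}\label{eq:H}
H=-\Delta+V-iW,\qquad W\ge0 .
\end{equation}
Scattering theory asks two questions about $H$. The first is which free motions $e^{it\Delta}f$ occur as asymptotes of the true motion. This is the existence problem for the wave operators. The second is whether every particle that escapes does so in this way. This is asymptotic completeness.

For localized targets both questions have been studied in depth, starting with Kato \cite{Kato}, Davies \cite{Da78,Da80} and Simon \cite{Simon}. Faupin and Fr\"ohlich \cite{FF} assume that $\sqrt W$ is smooth in the sense of Kato. Under further finiteness assumptions, they show that spectral singularities decide whether the range of the wave operator is as large as possible; see also \cite{FN}. In that regime every free wave is an asymptote.

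For extended targets the first question is already unresolved. Cook's method and its refinements \cite{Kuroda,Hormander,RS}, including those for unbounded obstacles \cite{CW}, give sufficient conditions only. Exact results are available in one dimension. Romanov \cite{Romanov} showed that non-integrable absorption destroys the absolutely continuous spectrum. Bessonov and Denisov \cite{BD} characterized the existence of wave operators for Dirac operators and Krein strings by a Szeg\H{o} condition. For $d\ge2$ we know of no necessary and sufficient condition, even if $W=0$ and $V\ge0$.

The closest earlier work is that of Denisov and Kupin \cite{DK}, which follows \cite{LNS} and is surveyed in \cite{De12}. For bounded continuous $V\ge0$, they prove that the absolutely continuous spectrum fills $[0,\infty)$ if $V$ is integrable, with positive probability, along a diffusion with outward drift. The idea of replacing classical rays by such a diffusion is theirs. Their result is a sufficient condition on the spectrum, and it does not produce wave operators.

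Summary of main results: Call a velocity $v\in\R^d$ \emph{open} if
\[
\int_0^\infty|V-iW|(tv+B_t)\,dt<\infty\quad\text{almost surely},
\]
where $B$ is a Brownian motion. We prove that the time-averaged wave operator exists, and is injective, on the free waves whose velocities are open, and that it vanishes on their orthogonal complement. This solves the existence problem, in time average, for arbitrary bounded absorbing or repulsive potentials in every dimension. The same holds for an arbitrary closed obstacle, with $v$ open if $tv+B_t$ eventually avoids the obstacle. We remove the time average under an explicit integral condition with the optimal power of $|x|$. As for the second question, we show that absorption decaying more slowly than $|x|^{-1}$ can guide a particle to infinity along a channel that is not free.

\section{Hypotheses and statement of the main results}

\subsection{The model}
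Let $d\ge1$, $\cH=L^2(\R^d)$ and $H_0=-\Delta$. Scalar products are antilinear in the first argument, and $\jx=(1+|x|^2)^{1/2}$. We write $Q=V-iW$ and $H=H_0+Q$.

\begin{assumption}\label{hyp}
The functions $V$ and $W$ are real, bounded and Borel measurable, and $W\ge0$. There exist $M\ge0$, $c\ge0$ and $\sigma>d$ such that
\[
V\ge-MW-c\jx^{-\sigma}.
\]
\end{assumption}

This includes every bounded pair $V,W\ge0$, every bounded optical potential whose attractive part is at most a multiple of its absorptive part, and the compactly supported potentials treated in \cite{FF}. Since $Q$ is bounded, $e^{-itH}$ is defined for all $t\in\R$. For $t\ge0$, the operators $e^{-itH}$ and $e^{itH^*}$ are contractions.

\subsection{Open velocities}
Let $B$ be a standard Brownian motion in $\R^d$ started at $0$.

\begin{definition}
The set of open velocities is
\[
\Sigma:=\Big\{v\in\R^d,\ \int_0^\infty|Q(tv+B_t)|\,dt<\infty\text{ almost surely}\Big\}.
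\]
\end{definition}

The tail $\sigma$-field of $B$ is trivial, so the integral is almost surely infinite for $v\notin\Sigma$. Explicit tests for openness are given in Section \ref{sec:tests}. For a measurable set $E\subset\R^d$, we denote by $\cH_E$ the space of all $f\in\cH$ whose Fourier transform vanishes a.e.\ outside $E$.

Let $y(t)$, $t\ge0$, be a bounded function with values in a Banach space. We say that $y(t)\to y$ \emph{in the mean} if
\[
\frac1\tau\int_0^\tau\|y(t)-y\|^2dt\to0,\qquad\tau\to\infty .
\]
This amounts to norm convergence along a set of times of density one. We say that $y(t)\to y$ \emph{weakly in the mean} if $\tau^{-1}\int_0^\tau y(t)\,dt\to y$ weakly. Limits as $t\to-\infty$ are defined in the same way. Time-averaged wave operators are a standard tool; see \cite[Chapter 2]{Yafaev}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that Hypothesis \ref{hyp} holds. Then $\Sigma$ is invariant under dilations, up to null sets, and the following holds as $t\to\infty$.
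\begin{itemize}
\item[(a)] If $f\in\cH_\Sigma$, then $e^{itH^*}e^{-itH_0}f$ converges in the mean to a vector $\Omega_+f$, and
\[
e^{-itH^*}\Omega_+f-e^{-itH_0}f\to0\quad\text{in the mean}.
\]
\item[(b)] If $f\perp\cH_\Sigma$, then $e^{itH^*}e^{-itH_0}f\to0$ weakly in the mean.
\end{itemize}
Set $\Omega_+=0$ on $\cH_\Sigma^\perp$. Then $\Omega_+$ is a contraction with kernel $\cH_\Sigma^\perp$, and $e^{itH^*}\Omega_+=\Omega_+e^{itH_0}$ for all $t\in\R$.
\end{theorem}

Complex conjugation exchanges $H$ with $H^*$ and $\cH_\Sigma$ with $\cH_{-\Sigma}$. The theorem therefore also holds for $e^{-itH}e^{itH_0}$, with $-\Sigma$ in place of $\Sigma$. We denote the corresponding limit by $\Omega_-$.

\begin{corollary}\label{cor:main}
Suppose that Hypothesis \ref{hyp} holds.
\begin{itemize}
\item[(i)] Let $f\in\cH$. There exists $u\in\cH$ such that $e^{-itH}u-e^{-itH_0}f\to0$ in the mean, as $t\to-\infty$, if and only if $f\in\cH_{-\Sigma}$.
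\item[(ii)] For every $u\in\cH$, $e^{itH_0}e^{-itH}u\to u_+:=\Omega_+^*u$ weakly in the mean, as $t\to\infty$. The vectors $u_+$ form a dense subspace of $\cH_\Sigma$.
\item[(iii)] Let $W=0$. The wave operators exist on $\cH$, as limits in the mean, if and only if almost every velocity is open. In all cases $H$ has a part unitarily equivalent to $H_0|_{\cH_\Sigma}$.
\end{itemize}
\end{corollary}

If $\Sigma$ has positive measure, (ii) shows that some states are not completely absorbed, and (iii) shows that, for $W=0$, the absolutely continuous spectrum of $H$ contains $[0,\infty)$.

Next, let $K\subsetneq\R^d$ be any closed set. Let $H_K$ be the Dirichlet Laplacian on $L^2(\R^d\setminus K)$, and let $\iota:\cH\to L^2(\R^d\setminus K)$ be the restriction map. We set
\[
\Sigma_K:=\{v\in\R^d,\ \text{almost surely }tv+B_t\notin K\text{ for all large }t\}.
\]

\begin{theorem}\label{thm:obst}
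The set $\Sigma_K$ is invariant under dilations, up to null sets. If $f\in\cH_{\Sigma_K}$, then $e^{itH_K}\iota e^{-itH_0}f$ converges in the mean to a vector of norm $\|f\|$. If $f\perp\cH_{\Sigma_K}$, it converges to $0$ weakly in the mean. In particular, the wave operator exists in the mean and is isometric if and only if $\R^d\setminus\Sigma_K$ is a null set.
\end{theorem}

The time average can be removed under a quantitative condition.

\begin{theorem}\label{thm:strong}
Suppose that Hypothesis \ref{hyp} holds. If $\int|Q|\jx^{1-d}dx<\infty$, then almost every velocity is open. If
\begin{equation}\label{eq:log}
\int_{\R^d}|Q(x)|\,\jx^{1-d}\log^2(2+|x|)\,dx<\infty ,
\end{equation}
then $e^{itH^*}e^{-itH_0}\to\Omega_+$ and $e^{-itH}e^{itH_0}\to\Omega_-$ strongly on $\cH$, as $t\to\infty$.
\end{theorem}

The power $1-d$ cannot be lowered, since $\Sigma$ is empty for $Q=\jx^{-1}$. The classical condition of Kuroda \cite{Kuroda} is $\int|V|^2\jx^{2-d+\varepsilon}dx<\infty$. For a barrier of height one on an arbitrary set, \eqref{eq:log} improves on it by a full power of $|x|$.

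Our last result concerns completeness. If $V=0$ and $W=O(\jx^{-\rho})$ with $\rho>1$, every solution is asymptotic to a free one, possibly zero, as $t\to\infty$ \cite{Simon}. The exponent $1$ is sharp. We write $x=(z,y)\in\R\times\R^{d-1}$.

\begin{theorem}\label{thm:nonAC}
Let $d\ge2$, $\rho<1$ and $V=0$. There exist a bounded potential $W\ge0$, satisfying $W=O(\jx^{-\rho})$ and \eqref{eq:log}, and a state $u\in\cH$ such that
\[
\liminf_{t\to\infty}\big\|\mathbf 1_{\mathcal D_t}e^{-itH}u\big\|>0,\qquad \mathcal D_t:=\{t\le z\le2t,\ |y|\le t^{1/2}\}.
\]
In particular, $e^{-itH}u$ is not asymptotic to the sum of a free solution and a bound state, although $\Omega_\pm$ exist as strong limits and are injective.
\end{theorem}

We do not know whether the time average in Theorem \ref{thm:main}(a) can always be removed, or whether completeness holds for $\rho=1$. The average cannot be removed in (b), as the example $V=1$, $W=0$ shows. Some restriction on the sign of $V$ is needed, because rapidly oscillating potentials can have wave operators without decaying \cite{CG}.

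\subsection{Ideas of the proof}
We replace time by $\lambda t$ and use the variable $v=x/t$. After a phase is removed, the Schr\"odinger equation becomes
\begin{equation}\label{eq:vel}
\partial_ta=i\lambda t^{-2}\Delta a-i\lambda Q(tv)\,a .
\end{equation}
This change of variables is classical; see \cite{DG}. The propagator $A$ of \eqref{eq:vel} belongs to a holomorphic family of contractions, so that $\|\varphi\|^2-\re\langle\varphi,A\varphi\rangle$ is a non-negative harmonic function of the parameters.

At certain interior points of the parameter domain, \eqref{eq:vel} is a heat equation, and this function measures the probability that $tv+B_t$ is killed by the potential. At the boundary points $\lambda>0$, it measures the distance between the true and the free evolution. Harnack's inequality compares the two. Averaging over $\lambda$ is the same as averaging over time, because $Q$ does not depend on time.

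Analyticity in a spectral or coupling parameter has been used for related problems by Denisov \cite{De08,De19}. Our treatment of obstacles uses the Phragm\'en--Lindel\"of principle in complex time, as in \cite{CS}. Theorem \ref{thm:strong} follows by chaining over dyadic time scales. This is an argument of Menchov--Rademacher type; see \cite{DM,DY} for such arguments and logarithmic conditions in one dimension. Theorem \ref{thm:nonAC} exploits the fact that an absorber reflects slow particles \cite{Allcock}. Additional channels for real long-range potentials were found by Yafaev \cite{Ya97}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:key} contains the comparison with Brownian motion, and Section \ref{sec:proofs} the proofs of the main results. Section \ref{sec:tests} gives tests for openness. Section \ref{sec:Lindblad} treats Lindblad equations.

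\section{Preliminaries}\label{sec:prelim}

\subsection{Dilations and trace-class perturbations}
We use two classical theorems.

\emph{Sz.-Nagy's theorem} \cite[Chapter I]{NF}. If $U(t)$, $t\ge0$, is a strongly continuous contraction semigroup on $\cH$, there exist a separable Hilbert space $\cK$, an isometry $\iota:\cH\to\cK$ and a self-adjoint operator $\bH$ on $\cK$ such that $U(t)=\iota^*e^{-it\bH}\iota$ for $t\ge0$.

\emph{Pearson's theorem} \cite{Pearson}, \cite[Theorem 6.2.3]{Yafaev}. Let $\bH$ be self-adjoint on $\cK$ and let $\Xi:\cH\to\cK$ be bounded. If $\bH\Xi-\Xi H_0$ extends to a trace-class operator, then $e^{it\bH}\Xi e^{-itH_0}$ converges strongly as $t\to\infty$.

Until the end of Section \ref{ss:mean} we work in one of two basic cases.
\begin{itemize}
\item[(P)] Hypothesis \ref{hyp} holds with $c=0$, and $(\cK,\iota,\bH)$ is a dilation of $e^{-itH}$.
\item[(O)] $\cK=L^2(\R^d\setminus K)$, $\iota$ is the restriction map, $\bH=H_K$ and $\Sigma=\Sigma_K$.
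\end{itemize}
In both cases we introduce the contractions
\[
\Theta(t):=e^{it\bH}\iota e^{-itH_0},\qquad G(s,t):=\Theta(t)^*\Theta(s).
\]
Since $\iota^*e^{-it\bH}\iota$, $t\ge0$, has the semigroup property,
\begin{equation}\label{eq:cocycle}
G(s,t)=G(r,t)G(s,r),\qquad s\le r\le t .
\end{equation}

\subsection{The velocity picture}
For $\lambda,t>0$, define unitary operators on $L^2(\R^d)$ by
\[
(J_{\lambda,t}\varphi)(x)=t^{-d/2}e^{i|x|^2/(4\lambda t)}\varphi(x/t),\qquad
\widehat{S_\lambda\varphi}(\xi)=(2i\lambda)^{d/2}\varphi(2\lambda\xi).
\]
Expanding the square in the kernel of $e^{-i\lambda tH_0}$ gives $J_{\lambda,t}=e^{-i\lambda tH_0}e^{-i|x|^2/(4\lambda t)}S_\lambda$. Equivalently,
\begin{equation}\label{eq:J}
J_{\lambda,t}=e^{-i\lambda tH_0}S_\lambda e^{i\lambda\Delta/t}.
\end{equation}
We set
\begin{equation}\label{eq:Phi}
\Phi(\lambda,t):=e^{i\lambda t\bH}\iota J_{\lambda,t}=\Theta(\lambda t)S_\lambda e^{i\lambda\Delta/t}.
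\end{equation}
The last factor tends strongly to the identity as $t\to\infty$, uniformly in $\lambda\in[1,2]$.

\subsection{Harmonic functions}\label{ss:harm}
Let $\Pi=\{p\in\mathbb C,\ \re p>0\}$ and $\Gamma=\{-\gamma<\arg\lambda<0\}$, with $0<\gamma\le\pi/2$. We need three standard facts.
\begin{itemize}
\item[(F1)] For $p,p'\in\Pi^k$ there is $C$ such that $h(p)\le Ch(p')$ for every $h\ge0$ that is harmonic in each variable.
\item[(F2)] For $\lambda_0\in\Gamma$ there is $C$ such that $\int_1^2h(\lambda)\,d\lambda\le Ch(\lambda_0)$ for every bounded $h\ge0$ that is harmonic in $\Gamma$ and continuous on $\overline\Gamma\setminus\{0\}$.
\item[(F3)] Let $F_n$ be uniformly bounded, holomorphic in $\Gamma$ and continuous on $\overline\Gamma\setminus\{0\}$. If $F_n\to0$ pointwise in $\Gamma$, then $\int_IF_n(\lambda)\,d\lambda\to0$ for every interval $I\subset[1,2]$.
\end{itemize}
The first is Harnack's inequality. The other two follow from the Poisson formula. For (F3), note that every weak-$*$ limit point of the boundary values has vanishing Poisson integral.

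\section{Complex times and Brownian motion}\label{sec:key}

\subsection{A holomorphic family of contractions}
In case (P) we set $q_1=V+MW\ge0$ and $q_2=W\ge0$. For $p=(p_0,p_1,p_2)$ we write $q_p=p_1q_1+p_2q_2$. If $p_1,p_2>0$, then $q_p$ is bounded above and below by positive multiples of $|Q|$. We take
\[
k=3,\qquad p(\lambda)=\big(i\lambda,\,i\lambda,\,(1-iM)\lambda\big),\qquad\gamma=\frac\pi2-\arctan M .
\]
Then $q_{p(\lambda)}=i\lambda Q$. In case (O) we take $k=1$, $p=p_0$, $p(\lambda)=i\lambda$ and $\gamma=\pi/2$. In both cases $p(\Gamma)\subset\Pi^k$.

Given $p\in(0,\infty)^k$, let $D=p_0$. With $\beta$ a standard Brownian motion and $v\in\R^d$, put
\[
Y_s=v+\sqrt{2D}\,\beta_s,\qquad X_t=tY_{1/t}.
\]
By time inversion, $X_t$ is distributed as the process $tv+\sqrt{2D}\,B_t$. In case (P), let $Z_{T,T'}=\int_T^{T'}q_p(X_t)\,dt$. In case (O), let $Z_{T,T'}=\infty$ if $X_t\in K$ for some $t\in[T,T']$, and $Z_{T,T'}=0$ otherwise.

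\begin{lemma}\label{lm:family}
For $0<T<T'$ there exist contractions $A_p(T,T')$ on $L^2(\R^d)$, $p\in\Pi^k$, with the following properties.
\begin{itemize}
\item[(i)] The map $p\mapsto A_p(T,T')$ is weakly holomorphic, and $\lambda\mapsto A_{p(\lambda)}(T,T')$ extends weakly continuously to $\overline\Gamma\setminus\{0\}$.
\item[(ii)] For $\lambda>0$, $A_{p(\lambda)}(T,T')=\Phi(\lambda,T')^*\Phi(\lambda,T)$.
\item[(iii)] For $p\in(0,\infty)^k$,
\begin{equation}\label{eq:FK}
\langle\varphi',A_p(T,T')\varphi\rangle=\int_{\R^d}\E\Big[\overline{\varphi'(Y_{1/T'})}\,\varphi(Y_{1/T})\,e^{-Z_{T,T'}}\Big]dv .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case} (P). For $p\in\overline\Pi{}^3$, let $N(s,t)=e^{p_0(1/s-1/t)\Delta}$ and let $q_p^t$ be multiplication by $q_p(tv)$. The bounded operator $q_p^t$ is strongly continuous in $t>0$. Define
\begin{equation}\label{eq:Dyson}
A_p(T,T')=\sum_{n\ge0}(-1)^n\!\!\int_{T<t_1<\dots<t_n<T'}\!\!N(t_n,T')\,q_p^{t_n}\cdots N(t_1,t_2)\,q_p^{t_1}\,N(T,t_1)\,dt_1\cdots dt_n .
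\end{equation}
The series converges in norm, locally uniformly in $p$, and this gives (i).

Replace $\Delta$ by the bounded operator $\Delta_\varepsilon=\Delta(1-\varepsilon\Delta)^{-1}$. Then \eqref{eq:Dyson} becomes the propagator of
\begin{equation}\label{eq:ODE}
\partial_ta=-L(t)a,\qquad L(t)=-p_0t^{-2}\Delta_\varepsilon+q_p^t .
\end{equation}
It is a contraction because $\re L(t)\ge0$, and it converges strongly to $A_p(T,T')$ as $\varepsilon\to0$. Hence $A_p(T,T')$ is a contraction.

For $p=p(\lambda)$ with $\lambda>0$, \eqref{eq:J} gives $J_{\lambda,t}^*e^{-i\lambda(t-s)H_0}J_{\lambda,s}=N(s,t)$, and $J_{\lambda,t}^*(i\lambda Q)J_{\lambda,t}=q_p^t$. So \eqref{eq:Dyson} is the Dyson series of $J_{\lambda,T'}^*e^{-i\lambda(T'-T)H}J_{\lambda,T}$. This is (ii).

For (iii), expand $e^{-Z_{T,T'}}$ and use the Markov property of $Y$. Since Lebesgue measure is invariant for $Y$, the result is \eqref{eq:Dyson}, term by term.

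\emph{Case} (O). Let $\varphi,\varphi'$ have compact support. Then $J_{\lambda,t}\varphi$ makes sense for all complex $\lambda\ne0$. The function
\[
F(\lambda):=\big\langle\iota J_{\bar\lambda,T'}\varphi',\,e^{-i\lambda(T'-T)H_K}\iota J_{\lambda,T}\varphi\big\rangle
\]
is holomorphic for $\operatorname{Im}\lambda<0$, continuous up to $\R\setminus\{0\}$, and $O(e^{C/|\lambda|})$. For real $\lambda$ it is bounded by $\|\varphi\|\|\varphi'\|$.

Let $\lambda=-iD$. The kernel of $e^{-D(T'-T)H_K}$ is the free heat kernel times the probability that the Brownian bridge avoids $K$ \cite[Section 4.4]{FOT}. Substitute $T'v'$ and $Tv$ for the two space variables, and use the identity
\[
\frac{|T'v'-Tv|^2}{T'-T}-T'|v'|^2+T|v|^2=\frac{|v'-v|^2}{1/T-1/T'} .
\]
This shows that $F(-iD)$ is the right side of \eqref{eq:FK}, because $X$ conditioned on $X_T$ and $X_{T'}$ is a Brownian bridge. In particular $|F(-iD)|\le\|\varphi\|\|\varphi'\|$.

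We apply the Phragm\'en--Lindel\"of principle in the variable $1/\lambda$ in each of the two quadrants, and obtain $|F|\le\|\varphi\|\|\varphi'\|$ in the lower half-plane. Thus $F(\lambda)=\langle\varphi',A_{i\lambda}(T,T')\varphi\rangle$ defines contractions, and (i)--(iii) extend to all $\varphi,\varphi'$ by density.
\end{proof}

The central object of the proof is
\[
h_{T,T'}(\varphi,p):=\|\varphi\|^2-\re\langle\varphi,A_p(T,T')\varphi\rangle .
\]
By Lemma \ref{lm:family}, it is bounded, non-negative and harmonic in each component of $p$. By (F1) and (F2), for every $p\in\Pi^k$ there is a constant $C_p$, independent of $\varphi$, $T$ and $T'$, such that
\begin{equation}\label{eq:harnack}
\int_1^2h_{T,T'}(\varphi,p(\lambda))\,d\lambda\le C_p\,h_{T,T'}(\varphi,p).
\end{equation}

\subsection{Real parameters}
Let $\Sigma_D$ be defined like $\Sigma$, with $B$ replaced by $\sqrt{2D}\,B$. Thus $\Sigma=\Sigma_{1/2}$.

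\begin{lemma}\label{lm:real}
Let $p\in(0,\infty)^k$ and $D=p_0$. For every $\varphi\in L^2(\R^d)$,
\begin{equation}\label{eq:limh}
\lim_{T\to\infty}\ \sup_{T'>T}h_{T,T'}(\varphi,p)=\int_{\R^d\setminus\Sigma_D}|\varphi(v)|^2dv .
\end{equation}
If $\varphi'$ vanishes a.e.\ on $\Sigma_D$, then $\langle\varphi',A_p(T,T')\varphi\rangle\to0$ as $T'\to\infty$, for every fixed $T$.
\end{lemma}

\begin{proof}
We have $\int\E|\varphi(Y_s)|^2dv=\|\varphi\|^2$, and
\begin{equation}\label{eq:cont}
\int\E|\varphi(Y_s)-\varphi(v)|^2dv=2\|\varphi\|^2-2\langle\varphi,e^{sD\Delta}\varphi\rangle\to0,\qquad s\to0 .
\end{equation}
By \eqref{eq:FK} and the Cauchy--Schwarz inequality it follows that, uniformly in $T'>T$,
\[
h_{T,T'}(\varphi,p)=\int|\varphi(v)|^2\,\E\big[1-e^{-Z_{T,T'}}\big]dv+o(1),\qquad T\to\infty .
\]
As $T'\to\infty$, $Z_{T,T'}$ increases to a limit $Z_{T,\infty}$. For $v\in\Sigma_D$, $Z_{T,\infty}\to0$ almost surely as $T\to\infty$. For $v\notin\Sigma_D$, $Z_{T,\infty}=\infty$ almost surely, by the zero-one law. This proves \eqref{eq:limh}.

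For the second claim, use \eqref{eq:cont} to replace $\varphi'(Y_{1/T'})$ by $\varphi'(v)$ in \eqref{eq:FK}, and apply dominated convergence.
\end{proof}

\begin{lemma}\label{lm:energy}
In case (P), for $p\in(0,\infty)^3$ and $\varphi\in H^1(\R^d)$,
\[
h_{T,T'}(\varphi,p)\le\int_T^{T'}\Big(p_0t^{-2}\|\nabla\varphi\|^2+\int q_p(tv)|\varphi(v)|^2dv\Big)dt .
\]
\end{lemma}

\begin{proof}
Let $a$ solve \eqref{eq:ODE} with $a(T)=\varphi$, and let $h=\|\varphi\|^2-\re\langle\varphi,a(T')\rangle$. Now $L(t)$ is self-adjoint and non-negative, so
\[
h=\re\int_T^{T'}\langle\varphi,La\rangle dt\le\frac12\int_T^{T'}\langle\varphi,L\varphi\rangle dt+\frac12\int_T^{T'}\langle a,La\rangle dt .
\]
The last integral equals $\frac12(\|\varphi\|^2-\|a(T')\|^2)$, which is at most $h$ because $\|\varphi-a(T')\|^2\ge0$. Hence $h\le\int_T^{T'}\langle\varphi,L\varphi\rangle dt$. Use $-\Delta_\varepsilon\le-\Delta$ and let $\varepsilon\to0$.
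\end{proof}

\subsection{Back to real time}
For $E\subset\R^d$ we regard $L^2(E)$ as a subspace of $L^2(\R^d)$.

\begin{proposition}\label{prop:key}
In cases (P) and (O), the following holds.
\begin{itemize}
\item[(i)] For every $\kappa>0$, the sets $\Sigma_\kappa$, $\kappa\Sigma$ and $\Sigma$ agree up to null sets.
\item[(ii)] If $\varphi\in L^2(\Sigma)$, then $\displaystyle\lim_{T\to\infty}\sup_{T'>T}\int_1^2h_{T,T'}(\varphi,p(\lambda))\,d\lambda=0$.
\item[(iii)] If $\varphi'\in L^2(\R^d\setminus\Sigma)$, $\varphi\in L^2(\R^d)$, $T>0$ and $I\subset[1,2]$ is an interval, then
\[
\lim_{T'\to\infty}\int_I\langle\varphi',A_{p(\lambda)}(T,T')\varphi\rangle\,d\lambda=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
By (F1), the vanishing of the left side of \eqref{eq:limh} does not depend on $p$. Hence $L^2(\Sigma_D)$ does not depend on $D$. The time change $t\mapsto\kappa t$ shows that $\kappa\Sigma_D=\Sigma_{\kappa D}$. This proves (i). Claim (ii) follows from \eqref{eq:harnack} and \eqref{eq:limh}.

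For (iii), the functions $p\mapsto\langle\varphi',A_p(T,T')\varphi\rangle$, $T'>T$, form a normal family on $\Pi^k$. By (i) and Lemma \ref{lm:real}, every limit point as $T'\to\infty$ vanishes on $(0,\infty)^k$, and therefore vanishes identically. It remains to apply (F3).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Convergence in the mean}\label{ss:mean}
By Proposition \ref{prop:key}(i), each $S_\lambda$ maps $L^2(\Sigma)$ onto $\cH_\Sigma$, and $L^2(\R^d\setminus\Sigma)$ onto $\cH_\Sigma^\perp$.

\begin{proposition}\label{prop:mean}
In cases (P) and (O), the following holds.
\begin{itemize}
\item[(a)] If $f\in\cH_\Sigma$, then $\Theta(t)f$ converges in the mean to a vector $\Xi f$ with $\|\Xi f\|=\|f\|$.
\item[(b)] If $f\perp\cH_\Sigma$, then $\Theta(t)f\to0$ weakly in the mean.
\end{itemize}
\end{proposition}

\begin{proof}
(a) On $L^2([1,2];L^2(\Sigma))$, consider the quadratic forms
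\[
\mathfrak q_{T,T'}(\phi)=\int_1^2\Big(\|\phi(\lambda)\|^2-\re\big\langle\Theta(\lambda T')S_\lambda\phi(\lambda),\Theta(\lambda T)S_\lambda\phi(\lambda)\big\rangle\Big)d\lambda .
\]
They satisfy $0\le\mathfrak q_{T,T'}(\phi)\le2\|\phi\|^2$. Hence the functions $\phi$ such that $\sup_{T'>T}\mathfrak q_{T,T'}(\phi)\to0$ as $T\to\infty$ form a closed subspace. By \eqref{eq:Phi}, Lemma \ref{lm:family}(ii) and Proposition \ref{prop:key}(ii), this subspace contains $\mathbf 1_I(\lambda)\varphi$ for every interval $I$ and every $\varphi\in L^2(\Sigma)$. It is therefore the whole space.

Take $\phi(\lambda)=S_\lambda^{-1}f$ and set $y_T(\lambda)=\Theta(\lambda T)f$. In $L^2([1,2];\cK)$ we obtain
\[
\|y_{T'}-y_T\|^2\le2\big(\|f\|^2-\re\langle y_{T'},y_T\rangle\big)=2\,\mathfrak q_{T,T'}(\phi)\to0 .
\]
So $y_T$ converges to a limit $y$, and $\|y\|=\|f\|$. Since $y_{\kappa T}(\lambda)=y_T(\kappa\lambda)$, for each $\kappa\in(1,2)$ we have $y(\lambda)=y(\kappa\lambda)$ for a.e.\ $\lambda\in[1,2/\kappa]$. By Fubini's theorem, $y$ is a.e.\ equal to a constant $\Xi f$. We have shown that
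\[
\frac1T\int_T^{2T}\|\Theta(t)f-\Xi f\|^2dt\to0 .
\]
Summing over dyadic intervals gives (a).

(b) The averages of $\Theta(t)f$ are bounded and lie in the closed span of the vectors $\Theta(s)u$, with $s\ge0$ and $u\in\cH$. It suffices to test against one such vector. Fix $T>s$ and put
\[
\phi(\lambda)=e^{-i\lambda\Delta/T}S_\lambda^{-1}G(s,\lambda T)u,\qquad\phi'(\lambda)=S_\lambda^{-1}f\in L^2(\R^d\setminus\Sigma).
\]
By \eqref{eq:cocycle}, \eqref{eq:Phi} and Lemma \ref{lm:family}(ii), for $T'>T$ and $\lambda\in[1,2]$,
\[
\langle\Theta(\lambda T')f,\Theta(s)u\rangle=\big\langle e^{-i\lambda\Delta/T'}\phi'(\lambda),\,A_{p(\lambda)}(T,T')\phi(\lambda)\big\rangle .
\]
The functions $\phi$ and $\phi'$ are continuous. Approximate them uniformly by step functions and apply Proposition \ref{prop:key}(iii). This shows that the integral of the left side over $\lambda\in[1,2]$ tends to $0$ as $T'\to\infty$. Summing over dyadic intervals gives (b).
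\end{proof}

In case (O), Propositions \ref{prop:key}(i) and \ref{prop:mean} prove Theorem \ref{thm:obst}.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{ss:trace}
Assume Hypothesis \ref{hyp} with arbitrary $c$. Put $P=-c\jx^{-\sigma}$, $Q_1=Q-P$ and $H_1=H_0+Q_1$. Then $H_1$ falls under case (P). For $v\ne0$, $P(tv+B_t)$ is almost surely integrable, so $Q$ and $Q_1$ have the same open velocities.

Let $(\cK,\iota,\bH_1)$ be a dilation of $e^{-itH_1}$, and set $\bH=\bH_1+\iota P\iota^*$. Comparing the Dyson series in $P$ shows that $\iota^*e^{-it\bH}\iota=e^{-itH}$ for $t\ge0$. Let $\Theta_1$ and $\Theta$ be the corresponding families. Note that $\iota^*\Theta(t)=e^{itH^*}e^{-itH_0}$ for $t\ge0$.

Let $\Xi$ be any weak limit point of $\tau^{-1}\int_0^\tau\Theta(t)\,dt$ as $\tau\to\infty$. These averages are asymptotically invariant under shifts of $t$, so
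\begin{equation}\label{eq:inter}
e^{is\bH}\Xi=\Xi e^{isH_0},\qquad e^{isH^*}\iota^*\Xi=\iota^*\Xi e^{isH_0},\qquad s\in\R .
\end{equation}
The same relations hold for $\bH_1$, $H_1$ and the operator $\Xi_1$ of Proposition \ref{prop:mean}, extended by $0$ on $\cH_\Sigma^\perp$.

\begin{lemma}\label{lm:trace}
The operators $e^{it\bH_1}\Xi e^{-itH_0}$ and $e^{it\bH}\Xi_1e^{-itH_0}$ converge strongly as $t\to\infty$.
\end{lemma}

\begin{proof}
The two statements are symmetric, and we prove the first. By \eqref{eq:inter},
\[
\bH_1\Xi e^{-H_0}-\Xi e^{-H_0}H_0=-\iota P\iota^*\Xi e^{-H_0}=-\iota Pe^{-H^*}\iota^*\Xi .
\]
The kernel of $e^{-H^*/2}$ is bounded by $e^{\|Q\|_\infty/2}$ times the free heat kernel. Since $\sigma>d$, both factors in
\[
Pe^{-H^*}=\big(Pe^{-H^*/2}\jx^{\sigma/2}\big)\big(\jx^{-\sigma/2}e^{-H^*/2}\big)
\]
are Hilbert--Schmidt. Pearson's theorem now gives convergence on the range of $e^{-H_0}$, which is dense.
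\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dilation invariance is Proposition \ref{prop:key}(i). Let $f\in\cH_\Sigma$. We have
\begin{equation}\label{eq:transfer}
\big\|\Theta(t)f-e^{it\bH}\Xi_1e^{-itH_0}f\big\|=\|\Theta_1(t)f-\Xi_1f\| .
\end{equation}
By Proposition \ref{prop:mean}(a) and Lemma \ref{lm:trace}, $\Theta(t)f$ converges in the mean. Its limit is necessarily $\Xi f$. Hence $e^{itH^*}e^{-itH_0}f\to\Omega_+f:=\iota^*\Xi f$ in the mean. By \eqref{eq:inter},
\[
e^{-itH^*}\Omega_+f-e^{-itH_0}f=\iota^*e^{-it\bH}\big(\Xi f-\Theta(t)f\big)\to0\quad\text{in the mean}.
\]
This proves (a), and shows that $\Omega_+$ is injective on $\cH_\Sigma$.

Let $f\perp\cH_\Sigma$, and let $\tau_n\to\infty$ be a sequence defining $\Xi$. By Lemma \ref{lm:trace} and \eqref{eq:inter}, there is $g\in\cK$ such that $e^{-it\bH}\Xi f-e^{-it\bH_1}g\to0$. Therefore
\[
\|\Xi f\|^2=\lim_n\frac1{\tau_n}\int_0^{\tau_n}\langle e^{-it\bH}\Xi f,\iota e^{-itH_0}f\rangle dt=\lim_n\frac1{\tau_n}\int_0^{\tau_n}\langle g,\Theta_1(t)f\rangle dt=0,
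\]
by Proposition \ref{prop:mean}(b). Since $\Xi$ was an arbitrary limit point, (b) follows. Thus $\Omega_+=\iota^*\Xi$ on all of $\cH$, and the remaining assertions follow from \eqref{eq:inter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) If $f\in\cH_{-\Sigma}$, take $u=\Omega_-f$. Conversely, suppose that $e^{itH}u-e^{itH_0}f\to0$ in the mean as $t\to\infty$. Applying the contraction $e^{-itH}$ gives $u=\Omega_-f=\Omega_-f_1$, where $f_1$ is the projection of $f$ onto $\cH_{-\Sigma}$. Then $e^{itH}u-e^{itH_0}f_1\to0$ in the mean, so $f=f_1$.

(ii) Take adjoints in Theorem \ref{thm:main}.

(iii) If $W=0$, a limit in the mean of $e^{itH}e^{-itH_0}f$ has norm $\|f\|$. By Theorem \ref{thm:main}(b), such a limit cannot exist for a non-zero $f\perp\cH_\Sigma$. On $\cH_\Sigma$ it exists and defines an isometry intertwining $H_0$ and $H$. The case $t\to-\infty$ follows by conjugation.
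\end{proof}

\subsection{Strong limits}
\begin{proof}[Proof of Theorem \ref{thm:strong}]
The integral conditions hold for $Q$ if and only if they hold for $Q_1$. By \eqref{eq:transfer} and Lemma \ref{lm:trace}, it suffices to treat case (P) and to prove that $\Theta(T)f\to\Xi f$ for a dense set of $f$. Let $\varphi\in C_c^\infty(\R^d)$ be supported in $\{a\le|v|\le b\}$ with $a>0$, and let $f=S_1\varphi$. Constants below may depend on $\varphi$.

If $\int|Q|\jx^{1-d}dx<\infty$, then $\int_1^\infty\!\int|Q(tv)||\varphi(v)|^2dv\,dt<\infty$. Lemma \ref{lm:energy} and \eqref{eq:limh} show that $\varphi\in L^2(\Sigma)$. As $\varphi$ is arbitrary, almost every velocity is open.

Now assume \eqref{eq:log}. Then
\[
m(T):=\frac1T+\int_{aT\le|x|\le2bT}|Q(x)||x|^{1-d}dx=o(\log^{-2}T).
\]
By Lemma \ref{lm:family}(ii), \eqref{eq:harnack} and Lemma \ref{lm:energy}, for $1\le T<T'\le2T$,
\begin{equation}\label{eq:incr}
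\int_1^2\|\Phi(\lambda,T')\varphi-\Phi(\lambda,T)\varphi\|^2d\lambda\le C\,\frac{T'-T}{T}\,m(T).
\end{equation}
Since $\varphi$ is smooth and compactly supported, \eqref{eq:Phi} gives
\begin{equation}\label{eq:freeze}
\|\Phi(\lambda,t)\varphi-\Theta(\lambda t)f\|\le C(t^{-1}+\lambda-1),\qquad\lambda\in[1,2].
\end{equation}

For $j\ge1$, let $\ell_j=2^{-j}T$ and $I_j=[T+\ell_j,T+2\ell_j]$, and let $z_j$ be the average of $\Theta(t)f$ over $I_j$. Then
\[
\|z_j-z_{j+1}\|^2\le\frac2{\ell_j^2}\int_{I_{j+1}}\int_{I_j}\|\Theta(t)f-\Theta(s)f\|^2dt\,ds .
\]
Substitute $s=\lambda T$ and $t=\lambda T'$. Then $1\le\lambda\le1+2^{-j}$, $T\le T'\le T+2\ell_j$, and $dt\,ds=\lambda T\,dT'd\lambda$. By \eqref{eq:incr} and \eqref{eq:freeze},
\[
\|z_j-z_{j+1}\|^2\le\frac{CT}{\ell_j}\Big(\frac{\ell_j}T\,m(T)+2^{-j}\big(T^{-2}+4^{-j}\big)\Big)\le C\big(m(T)+4^{-j}\big).
\]

Let $n=\lceil2\log_2T\rceil$, so that $\ell_n\le1/T$. For $s\le t$, Duhamel's formula gives
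\[
\|\Theta(t)f-\Theta(s)f\|^2=2\re\langle f,(1-G(s,t))f\rangle\le2\|Q\|_\infty(t-s)\|f\|^2 .
\]
Hence $\|z_n-\Theta(T)f\|\le CT^{-1/2}$. For fixed $j$, Proposition \ref{prop:mean}(a) shows that $z_j\to\Xi f$ as $T\to\infty$. Summing the increments from $j$ to $n$, we find
\[
\limsup_{T\to\infty}\|\Theta(T)f-\Xi f\|\le C\limsup_{T\to\infty}n\,m(T)^{1/2}+C2^{-j}=C2^{-j}.
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\subsection{Failure of asymptotic completeness}
\begin{proof}[Proof of Theorem \ref{thm:nonAC}]
We may assume that $\frac12<\rho<1$. Put $n=d-1$ and $\Lambda=[-\frac\pi2,\frac\pi2]^n$, and choose
\[
\nu=\frac{1-\rho}2,\qquad\frac{3+\rho}8<\alpha<\frac12 .
\]
Let $W(z,y)=z^{-\rho}$ if $z\ge1$ and $\operatorname{dist}(z^{-\alpha}y,\partial\Lambda)\le z^{-\nu}$, and let $W=0$ elsewhere. Then $W=O(\jx^{-\rho})$, and \eqref{eq:log} holds because $\rho+(1-\alpha)n>1$.

We construct an approximate solution confined by these absorbing walls. Let $g(\eta)=\prod_j\cos\eta_j$ on $\Lambda$, extended by $0$. The function $g$ is Lipschitz, and $\Delta g+ng$ is a measure on $\partial\Lambda$ with bounded surface density. Let $g_\delta$ be the convolution of $g$ with a smooth mollifier supported in the ball of radius $\delta\le1$. Then $r_\delta:=\Delta g_\delta+ng_\delta$ is supported within distance $\delta$ of $\partial\Lambda$, and in $L^2(\R^n)$,
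\[
\|r_\delta\|^2\le C\delta^{-1},\qquad\|\nabla g_\delta\|+\|\partial_\delta g_\delta\|\le C,\qquad\|\nabla^2g_\delta\|\le C\delta^{-1}.
\]

Let $0\ne\chi\in C_c^\infty((1,2))$. For $t\ge1$ and a scalar $v\in(1,2)$, set
\[
w=(tv)^\alpha,\qquad\delta=\tfrac12t^{-\nu},\qquad\theta=\frac{n\,v^{-2\alpha}t^{1-2\alpha}}{1-2\alpha}.
\]
Dots will denote $t$-derivatives at fixed $v$, so that $\dot\theta=nw^{-2}$ and $\dot w/w=\alpha/t$. Define
\[
b(t,v,y)=\chi(v)\,w^{-n/2}e^{i\alpha|y|^2/(4t)-i\theta}g_\delta(y/w),\qquad\psi(t,z,y)=t^{-1/2}e^{iz^2/(4t)}b(t,z/t,y).
\]
We have $(i\partial_t+\Delta)\psi=t^{-1/2}e^{iz^2/(4t)}(i\partial_t+t^{-2}\partial_v^2+\Delta_y)b$. With $\eta=y/w$, a direct computation gives
\[
(i\partial_t+\Delta_y)b=\chi\,w^{-n/2}e^{i\alpha|y|^2/(4t)-i\theta}\Big(i\dot\delta\,\partial_\delta g_\delta-\tfrac14w\ddot w|\eta|^2g_\delta+w^{-2}r_\delta\Big)(\eta).
\]
Moreover $\|\partial_v^2b\|\le C(t^{2-4\alpha}+\delta^{-1})$.

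On the support of $\psi$ we have $\delta\le z^{-\nu}$. So the term containing $r_\delta$ is supported where $W=z^{-\rho}$. On that set $|g_\delta(\eta)|\le Cz^{-\nu}$, and $\eta$ ranges over a set of measure $O(z^{-\nu})$. We put the term containing $r_\delta$, together with $iW\psi$, into $\sqrt W\,e_2$, and all other terms into $e_1$. This gives
\[
(i\partial_t-H)\psi=e_1+\sqrt W\,e_2,
\]
where
\[
\|e_1\|\le C\big(t^{-1-\nu}+t^{2\alpha-2}+t^{-4\alpha}+t^{\nu-2}\big),\qquad\|e_2\|^2\le C\big(t^{\rho+\nu-4\alpha}+t^{-\rho-3\nu}\big).
\]
All six exponents are less than $-1$.

Let $u=e^{iTH}\psi(T)$ and $e(t)=\psi(t)-e^{-itH}u$, so that $e(T)=0$. Then
\[
\frac d{dt}\|e\|^2\le-2\|\sqrt We\|^2+2\|e\|\|e_1\|+2\|\sqrt We\|\|e_2\|\le2\|e\|\|e_1\|+\tfrac12\|e_2\|^2 .
\]
Hence $\sup_{t\ge T}\|e(t)\|\to0$ as $T\to\infty$. On the other hand, $\|\psi(t)\|\to\|\chi\|\|g\|>0$, and $\psi(t)$ is supported in $\mathcal D_t$ for large $t$ because $\alpha<\frac12$. Taking $T$ large proves the first claim.

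Finally, $\|\mathbf 1_{\mathcal D_t}e^{-itH_0}f\|\to0$ for every $f$, by \eqref{eq:J} and because the measure of $t^{-1}\mathcal D_t$ tends to $0$. Bound states also leave $\mathcal D_t$, since this set moves to infinity. The assertion about $\Omega_\pm$ follows from Theorems \ref{thm:main} and \ref{thm:strong}.
\end{proof}

\section{Tests for open velocities}\label{sec:tests}

Openness can be decided by a series of Wiener type. Fix $v$. For a potential, let
\[
Z_n=\int_{2^n}^{2^{n+1}}|Q(tv+B_t)|\,dt,\qquad\xi_n=\min(1,Z_n).
\]
For an obstacle, let $\xi_n$ be the indicator of the event that $tv+B_t\in K$ for some $t\in[2^n,2^{n+1}]$.

\begin{proposition}\label{prop:wiener}
The velocity $v$ is open if and only if $\sum_{n\ge0}\E\xi_n<\infty$. If $Q=O(\jx^{-1})$ and $v\ne0$, this is equivalent to
\begin{equation}\label{eq:fresnel}
\int_{\R^d}|Q(x)|\,\jx^{-(d-1)/2}e^{v\cdot x-|v||x|}\,dx<\infty .
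\end{equation}
\end{proposition}

\begin{proof}
By definition, $v$ is open if and only if $\sum\xi_n<\infty$ almost surely. This holds if $\sum\E\xi_n<\infty$.

For the converse, note that $e^{-s/2}B_{e^s}$ is a stationary Ornstein--Uhlenbeck process with spectral gap $\frac12$. The Markov property and the bound $\xi_n^2\le\xi_n$ give, for $m>n$,
\[
|\operatorname{Cov}(\xi_n,\xi_m)|\le2^{-(m-n-1)/2}(\E\xi_n\,\E\xi_m)^{1/2}.
\]
So the variance of $\sum_{n\le N}\xi_n$ is at most a constant times its mean. If $\sum\E\xi_n=\infty$, Chebyshev's inequality shows that $\sum\xi_n=\infty$ almost surely.

Let $Q=O(\jx^{-1})$ and $v\ne0$. Outside an event of probability $O(e^{-\kappa2^n})$, with $\kappa>0$, we have $|tv+B_t|\ge t|v|/2$ on $[2^n,2^{n+1}]$, and then $Z_n\le C$. Since always $Z_n\le2^n\|Q\|_\infty$, the series $\sum\E\xi_n$ and $\sum\E Z_n$ converge together. The latter converges if and only if $|Q|$ is integrable against the Green function of $tv+B_t$. That function is locally integrable, and for $|x|\ge1$ it is comparable to $|x|^{-(d-1)/2}e^{v\cdot x-|v||x|}$.
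\end{proof}

The weight in \eqref{eq:fresnel} is concentrated on a paraboloid of width $|x|^{1/2}$ around the ray $\R_+v$. For potentials of Coulomb size satisfying Hypothesis \ref{hyp}, the existence of scattering states is thus decided by the average of $|Q|$ over the Fresnel zone of the ray.

\section{Application to Lindblad equations}\label{sec:Lindblad}

Let $L_j$ be bounded operators on $\cH$ with $\sum_jL_j^*L_j=2W$. On the trace class, consider
\[
\cL(\varrho)=H\varrho-\varrho H^*+i\sum_jL_j\varrho L_j^*,\qquad\cL_0(\varrho)=[H_0,\varrho].
\]
The semigroup $e^{-it\cL}$ preserves positivity and the trace. Its incoming wave operator was constructed in \cite{FFFS} under Cook's condition, or under a smallness assumption on the Kato constant. Neither is needed here.

\begin{theorem}
Suppose that Hypothesis \ref{hyp} holds, and let $\varrho$ be a density matrix with range in $\cH_{-\Sigma}$. Then $e^{-it\cL}e^{it\cL_0}\varrho$ converges in the mean, in trace norm, to a density matrix. If \eqref{eq:log} holds, the limit exists in the ordinary sense for every density matrix $\varrho$.
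\end{theorem}

\begin{proof}
By linearity and contractivity, we may take $\varrho=|f\rangle\langle f|$ with $f\in\cH_{-\Sigma}$. Let $\psi_t=e^{itH}\Omega_-f=\Omega_-e^{itH_0}f$ and $\varrho_t=|\psi_t\rangle\langle\psi_t|$. Every term in the expansion of $e^{-it\cL}$ in powers of the jump part is a positive map. Keeping only the first term gives, for $t\ge s$,
\[
e^{-i(t-s)\cL}\varrho_t\ge e^{-i(t-s)H}\varrho_te^{i(t-s)H^*}=\varrho_s .
\]
So $e^{-it\cL}\varrho_t$ increases with $t$. Its trace is at most $1$, and hence it converges in trace norm. By Theorem \ref{thm:main}, $\varrho_t-e^{it\cL_0}\varrho\to0$ in the mean, in trace norm. Under \eqref{eq:log} this holds in the ordinary sense, by Theorem \ref{thm:strong}. The theorem follows.
\end{proof}

\end{document}
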